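\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{obs}[thm]{Observation}
\newtheorem{define}[thm]{Definition}

\newcommand{\F}{\mathbb{F}}
\newcommand{\VP}{\mathsf{VP}}
\newcommand{\VNP}{\mathsf{VNP}}
\newcommand{\IMM}{\mathrm{IMM}}
\newcommand{\wt}{\mathrm{wt}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\spsp}{\Sigma\Pi\Sigma\Pi}
\newcommand{\spsps}{\Sigma\Pi\Sigma\Pi\Sigma}

\title{A short proof of the lower bound for\\ homogeneous depth 4 arithmetic circuits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kumar and Saraf proved that, over every field, homogeneous depth 4 circuits for the $(1,1)$ entry of a product of $n$ generic $n^5\times n^5$ matrices have size $n^{\Omega(\sqrt n)}$. We give a short, self-contained proof of this theorem. It improves on the earlier arguments in two ways.
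\begin{enumerate}
\item It is elementary. It uses no random restrictions, derivatives, inclusion-exclusion, trace moments or estimates of binomial coefficients. The complexity measure is an averaged rank of multiplication modulo the squares of the variables, and the hard polynomial is analysed by one union bound.
\item It applies without change to homogeneous depth 5 circuits over every field. At depth 5, a bound of this strength was recently proved by OpenAI in characteristic zero.
\end{enumerate}
\end{abstract}

\tableofcontents

\section{Introduction}

Iterated matrix multiplication has arithmetic circuits of polynomial size, so it lies in $\VP$. It is the standard example for measuring what a circuit loses when its depth is restricted. We write $\IMM_{m,n}$ for the $(1,1)$ entry of the product of $n$ generic $m\times m$ matrices.

\paragraph{Depth reduction:} By the work of Agrawal and Vinay~\cite{AV08}, Koiran~\cite{Koi12} and Tavenas~\cite{Tav15}, a homogeneous polynomial in $\VP$ of degree $n$ in $n^{O(1)}$ variables has homogeneous depth 4 ($\spsp$) circuits of size $n^{O(\sqrt n)}$. It is natural to ask whether this exponent can be lowered.

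\paragraph{Lower bounds for homogeneous depth 4 circuits:} Nisan and Wigderson~\cite{NW97} handled homogeneous depth 3 circuits using partial derivatives. Shifted partial derivatives~\cite{Kay12,GKKS14} led to $n^{\Omega(\sqrt n)}$ bounds at depth 4 when the bottom fan-in is $O(\sqrt n)$~\cite{KSS14,FLMS15}. Kayal, Limaye, Saha and Srinivasan~\cite{KLSS14} removed the condition on the fan-in, for a polynomial in $\VNP$ and in characteristic zero. Kumar and Saraf~\cite{KS14} then proved the bound for $\IMM_{n^5,n}$ over every field, which shows that the exponent $\sqrt n$ is optimal. Their analysis was later tightened for a polynomial in $\VNP$~\cite{KSap15}, and extended to depth 5 circuits with restricted bottom fan-in~\cite{BC15}.

\paragraph{Lower bounds from imbalance:} Limaye, Srinivasan and Tavenas~\cite{LST21} introduced a different method. It treats two kinds of variables slightly asymmetrically, so that no factor of small degree can be balanced between them. This method and its developments give other routes to depth 4 and depth 5 lower bounds, but each falls short of the theorem of~\cite{KS14} in one respect.
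\begin{itemize}
\item {\bf The degree:} The bound $m^{\Omega(\sqrt n)}$ of~\cite{LST21} for $\IMM_{m,n}$ needs $n=O(\log m)$. Amireddy, Garg, Kayal, Saha and Thankey~\cite{AGKST22} obtain $2^{-O(n)}m^{\Omega(\sqrt n)}$, which is trivial when $m=n^{O(1)}$.
\item {\bf The field:} OpenAI~\cite{OAI26} proved that homogeneous depth 5 ($\spsps$) circuits for $\IMM_{n,n}$ have size $n^{\Omega(\sqrt n)}$. That proof bounds a rank through traces of a positive semidefinite matrix, and the theorem is for characteristic zero.
\end{itemize}

\subsection{Our results}

We give a new proof of the main theorem of~\cite{KS14}, for the same polynomial and over all fields.

\begin{thm}[Main Theorem]\label{thm:main}
Over any field $\F$, every homogeneous $\spsp$ circuit for $\IMM_{n^5,n}$ has size $n^{\Omega(\sqrt n)}$. This polynomial has degree $n$ in $n^{11}$ variables, and the family is in $\VP$.
\end{thm}

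In particular, the size bound in Tavenas's depth reduction is tight up to the constant in the exponent. Our argument never uses the fact that the bottom products multiply variables rather than linear forms. So we prove the following stronger statement directly.

\begin{thm}\label{thm:five}
Let $\F$ be any field and let $n\ge 100$. If a homogeneous $\spsp$ or $\spsps$ circuit of size $s$ computes $\IMM_{n^5,n}$ over $\F$, then
$$s^2\ \ge\ \frac{1}{6n^5}\left(\frac{n^{1/4}}{3}\right)^{\sqrt n/4}.$$
Hence $s\ge n^{(1/32-o(1))\sqrt n}$.
\end{thm}

To our knowledge, the depth 5 case is new in positive characteristic. In characteristic zero, \cite{OAI26} has an $n^{\Omega(\sqrt n)}$ bound already for matrices of dimension $n$, and we do not recover that.

\subsection{Organisation of the paper}

Section~\ref{sec:overview} outlines the proof and says which ideas come from earlier work. Section~\ref{sec:prelims} defines the complexity measure. We bound it from above for circuits in Section~\ref{sec:upper}, and from below for a restriction of $\IMM_{n^5,n}$ in Section~\ref{sec:lower}. One probability estimate is postponed to Section~\ref{sec:calc}. Section~\ref{sec:open} lists open problems. No external result is used in the proof.

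\section{Proof Overview}\label{sec:overview}

The proof has four steps.
\begin{enumerate}
\item We set a fixed collection of variables to zero, leaving the sum $f$ of all source-to-sink paths in a layered de Bruijn graph. Each remaining variable gets a weight slightly above $2$ or slightly above $-2$, in such a way that every monomial of $f$ has weight $0$.
\item We measure a polynomial $g$ by the rank of multiplication by $g$ modulo the squares of the variables, averaged over the weight spaces. The average is chosen so that a factor of weight $u$ forces the measure down to $n^{-u}$.
\item A circuit of size $s$ is a sum of at most $s^2$ products. Each product has $\Omega(\sqrt n)$ factors in which no monomial has weight close to $0$. Hence the measure of $f$ is at most $s^2n^{-\Omega(\sqrt n)}$.
\item The measure of $f$ is at least $1/(6n^5)$. The reason is that for a noticeable fraction of the monomials $x_S$, the product $f\cdot x_S$ is a single monomial from which $S$ can be read off.
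\end{enumerate}

\noindent{\bf Comparison to~\cite{KS14}.} Like that paper, we discard non-multilinear monomials (an idea of~\cite{KLSS14}), merge factors of small degree, and bound a rank by exhibiting distinct monomials. The proof in~\cite{KS14} also needs a tailored random restriction, a Reed--Solomon code to select derivatives, expectations of three sums over monomials, and a strengthened inclusion-exclusion principle. None of these appears here.

\medskip
\noindent{\bf Comparison to~\cite{OAI26}.} This is the closest earlier work, and Step~3 is a streamlined form of its circuit bound, which builds on~\cite{LST21,AGKST22}. From these papers we take the split of the layers in the proportion $\frac12-\Theta(1/\sqrt n)$, the even interleaving of the two kinds of layers, the idea of applying the rank-decreasing factors first, and the expansion of one factor of large degree. Our multiplication map is a square-free analogue of the differentiation and multiplication operator of~\cite{OAI26}.

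Two things are new. First, we average over all weight spaces instead of fixing one pair of degrees. Ratios of dimensions then need no estimating, and the variables become exactly independent. Second, Step~4 replaces the second and fourth moment computations of~\cite{OAI26} by an identity submatrix, which has full rank over any field. We find it using de Bruijn's graph~\cite{dB46} and a union bound over single detours from a path. That kind of union bound is familiar from the analysis of convolutional codes~\cite{Vit71}.

\section{Preliminaries}\label{sec:prelims}

\noindent{\bf Arithmetic circuits:} The leaves of a circuit are variables or field elements. Sum gates compute linear combinations, product gates compute products, and fan-in is unbounded. The \emph{size} is the number of nodes. A circuit is \emph{homogeneous} if every node computes a homogeneous polynomial. The symbols $\spsp$ and $\spsps$ list the layers of gates, starting from the output. Setting variables to zero preserves homogeneity and size.

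A nonzero polynomial $f$ of degree $n$ with a homogeneous $\spsp$ or $\spsps$ circuit of size $s$ can be written as
\begin{equation}\label{eq:model}
f=\sum_{i=1}^{T}\prod_j Q_{ij},\qquad T\le s,\qquad \sum_j\deg Q_{ij}=n\ \text{ for each } i,
\end{equation}
where each $Q_{ij}$ has positive degree and is a sum of at most $s$ products of $\deg Q_{ij}$ homogeneous linear forms. To see this, discard zero terms, absorb scalars, and note that inputs of the wrong degree to a sum gate cancel among themselves.

\medskip
\noindent{\bf Choice of parameters:} Throughout, $n\ge100$ and
$$k=\left\lfloor \frac{n-\sqrt n}{2}\right\rfloor,\qquad \lambda=\frac kn,\qquad \alpha=\frac1\lambda,\qquad \beta=\frac1{1-\lambda},\qquad t=\left\lceil\frac{\sqrt n}{4}\right\rceil .$$
These choices give
\begin{equation}\label{eq:params}
\frac1{2\sqrt n}\le\frac12-\lambda\le\frac1{2\sqrt n}+\frac1n,\qquad 1\le\alpha,\beta\le\frac52,\qquad \alpha+\beta=\frac1{\lambda(1-\lambda)}\ge4 .
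\end{equation}

\noindent{\bf Weights:} Let $X$ be a finite set of variables. Each variable is either \emph{positive}, with weight $\alpha$, or \emph{negative}, with weight $-\beta$. We will specify $X$ and the signs in Section~\ref{sec:lower}. The weight $\wt$ of a set of variables, or of a monomial, is the sum of the weights of its variables, counted with multiplicity. We write $g^{[u]}$ for the sum of the terms of weight $u$ in a polynomial $g$, and say that $g$ \emph{has weight $u$} if $g=g^{[u]}$.

Let $\cD$ be the distribution on subsets $S\subseteq X$ given by
$$\Pr[S]=\frac{n^{\wt(S)}}{Z},\qquad\text{where}\quad Z=\sum_{S\subseteq X}n^{\wt(S)}=\prod_{x\in X}\bigl(1+n^{\wt(x)}\bigr).$$
Equivalently, each variable $x$ is put in $S$ independently with probability $n^{\wt(x)}/(1+n^{\wt(x)})$.

\medskip
\noindent{\bf The complexity measure:} Let $R=\F[X]/(x^2:x\in X)$. The monomials $x_S=\prod_{x\in S}x$, for $S\subseteq X$, form a basis of $R$. For real $w$, let $R_w$ be the span of those of weight $w$. Only finitely many $R_w$ are nonzero, and $\sum_w n^w\dim R_w=Z$.

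\begin{define}
For $g\in\F[X]$, let
$$\Phi(g)=\frac1Z\sum_w n^w\dim(g\cdot R_w).$$
\end{define}

\begin{lem}\label{lem:measure}
For all $g,h\in\F[X]$:
\begin{enumerate}
\item $\Phi(g+h)\le\Phi(g)+\Phi(h)$.
\item If $g$ has weight $u$, then $\Phi(gh)\le n^{-u}$.
\end{enumerate}
\end{lem}

\begin{proof}
The first item holds because $(g+h)R_w\subseteq gR_w+hR_w$. For the second, $gR_w\subseteq R_{w+u}$, so $\dim(hgR_w)\le\dim R_{w+u}$. Therefore
$$\Phi(gh)\le\frac{n^{-u}}{Z}\sum_w n^{w+u}\dim R_{w+u}=n^{-u}.\qedhere$$
\end{proof}

\section{Upper bound on the complexity of homogeneous circuits}\label{sec:upper}

Call a polynomial \emph{unbalanced} if it is homogeneous of degree $e$, where either $e=1$ or $\sqrt n/4\le e\le\sqrt n/2$. The next lemma shows that the monomials of such a polynomial have weights far from zero.

\begin{lem}\label{lem:unbalanced}
If $g$ is unbalanced and $U$ is the set of weights of its monomials, then
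$$\sum_{u\in U}n^{-|u|/2}\le3n^{-1/4}.$$
\end{lem}

\begin{proof}
Let $e$ be the degree of $g$. We first check that $\lambda e$ is at distance at least $1/8$ from every integer. This is clear for $e=1$, since $2/5\le\lambda\le1/2$. Otherwise, \eqref{eq:params} gives $1/8\le e/2-\lambda e\le3/8$, so $\lambda e$ is at distance at least $1/8$ from every multiple of $1/2$.

A monomial of degree $e$ with $i$ positive variables has weight
$$i\alpha-(e-i)\beta=(\alpha+\beta)(i-\lambda e).$$
As $\alpha+\beta\ge4$, the elements of $U$ have absolute value at least $1/2$ and are at least $4$ apart. The sum is thus at most $2n^{-1/4}(1+n^{-2}+n^{-4}+\cdots)\le3n^{-1/4}$.
\end{proof}

\begin{lem}\label{lem:product}
If $g_1,\dots,g_t$ are unbalanced and $h$ is any polynomial, then
$$\Phi\bigl((g_1\cdots g_t\,h)^{[0]}\bigr)\le(3n^{-1/4})^t.$$
\end{lem}

\begin{proof}
Let $U_j$ be the set of weights of the monomials of $g_j$. Then
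$$(g_1\cdots g_t\,h)^{[0]}=\sum_{u_1\in U_1,\dots,u_t\in U_t}g_1^{[u_1]}\cdots g_t^{[u_t]}\,h^{[u_0]},\qquad\text{where } u_0=-(u_1+\dots+u_t).$$
Fix a term. The numbers $u_0,\dots,u_t$ add up to zero, so the positive ones add up to $\frac12\sum_{j=0}^t|u_j|$. The product of the corresponding factors has this weight and divides the term. By Lemma~\ref{lem:measure}(2), the term has measure at most $\prod_{j=1}^tn^{-|u_j|/2}$. By Lemma~\ref{lem:measure}(1) and Lemma~\ref{lem:unbalanced}, the whole sum has measure at most
$$\prod_{j=1}^t\ \sum_{u\in U_j}n^{-|u|/2}\le(3n^{-1/4})^t.\qedhere$$
\end{proof}

\begin{lem}\label{lem:upper}
If a polynomial $f$ of degree $n$ and weight $0$ has a homogeneous $\spsp$ or $\spsps$ circuit of size $s$, then $\Phi(f)\le s^2(3n^{-1/4})^t$.
\end{lem}

\begin{proof}
We claim that each summand $\prod_jQ_{ij}$ in~\eqref{eq:model} is a sum of at most $s$ products $g_1\cdots g_t\,h$ with $g_1,\dots,g_t$ unbalanced.
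\begin{itemize}
\item Suppose some factor $Q_{ij}$ has degree at least $\sqrt n/4$, and hence at least $t$. Expand this one factor as a sum of at most $s$ products of linear forms. In each resulting product, take $t$ of the linear forms as $g_1,\dots,g_t$, and let $h$ be everything else.
\item Suppose every factor has degree less than $\sqrt n/4$. Multiply factors together, one at a time, until the degree first reaches $\sqrt n/4$. The result $g_1$ has degree less than $\sqrt n/2$, so it is unbalanced. Form $g_2,\dots,g_t$ in the same way from unused factors, and let $h$ be the product of the rest. The factors do not run out, because $t\sqrt n/2\le n$.
\end{itemize}
So $f$ is a sum of at most $s^2$ such products. Since $f=f^{[0]}$, it is also the sum of their parts of weight $0$. Now apply Lemma~\ref{lem:product} and Lemma~\ref{lem:measure}(1).
\end{proof}

\section{Lower bound for $\IMM_{n^5,n}$}\label{sec:lower}

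\subsection{The restriction and its weights}

Index the rows and columns of the $n$ matrices by $[n]^5$, with $\mathbf 1=(1,1,1,1,1)$ as the first index. In each matrix, keep the entries in the positions
$$\bigl((a_1,a_2,a_3,a_4,a_5),\ (a_2,a_3,a_4,a_5,b)\bigr),\qquad a_1,\dots,a_5,b\in[n],$$
and set all other entries to zero. Let $X$ be the set of variables that are kept, and let $f$ be the resulting restriction of $\IMM_{n^5,n}$.

We view $X$ as the edge set of a directed graph with levels $0,\dots,n$, each a copy of $[n]^5$. The variables of the $i$th matrix form \emph{layer} $i$, and lead from level $i-1$ to level $i$. We identify a path with its set of edges. A \emph{full path} is a path from $\mathbf 1$ in level $0$ to $\mathbf 1$ in level $n$. Then
$$f=\sum_{P\text{ a full path}}x_P .$$

A path from a given vertex is determined by the symbols $b$ that it appends, and its endpoint records the last five of them. This gives the following count.

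\begin{obs}\label{obs:paths}
Two vertices that are $\ell$ levels apart are joined by at most one path if $\ell\le5$, and by exactly $n^{\ell-5}$ paths if $\ell\ge5$. In particular, there are $n^{n-5}$ full paths.
\end{obs}

Declare the variables in layer $i$ positive if $\lfloor\lambda i\rfloor>\lfloor\lambda(i-1)\rfloor$, and negative otherwise. Exactly $k$ layers are positive. So every full path has weight $k\alpha-(n-k)\beta=n-n=0$, and $f$ has weight $0$.

\subsection{Lower bound on the complexity of $f$}

A \emph{detour} of a full path $P$ is a nonempty path that starts and ends at vertices of $P$ and shares no edge with $P$. Every full path $P'\ne P$ contains a detour of $P$: take a maximal run of consecutive layers in which the edges of $P'$ and $P$ differ.

Let $\cE_P$ be the family of sets $S\subseteq X$ such that
\begin{itemize}
\item $S\cap P=\emptyset$, and
\item every detour of $P$ has an edge in $S$ and an edge outside $S$.
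\end{itemize}
The following estimate is proved in Section~\ref{sec:calc}.

\begin{lem}\label{lem:prob}
For every full path $P$, we have $\Pr_{S\gets\cD}[S\in\cE_P]\ge n^{-n}/6$.
\end{lem}

\begin{lem}\label{lem:lower}
Over every field, $\Phi(f)\ge1/(6n^5)$.
\end{lem}

\begin{proof}
Let $S\in\cE_P$. Any other full path $P'$ contains a detour of $P$. So $P'$ has an edge in $S$, and also an edge outside $S\cup P$. In other words:
\begin{enumerate}
\item[(a)] $P$ is the only full path disjoint from $S$;
\item[(b)] $P$ is the only full path contained in $S\cup P$.
\end{enumerate}
By (a), the families $\cE_P$ are pairwise disjoint, and $f\cdot x_S=x_{S\cup P}$ in $R$. By (b), the set $S\cup P$ determines $P$, and therefore $S$.

Let $\cE=\bigcup_P\cE_P$. We have shown that multiplication by $f$ sends the monomials $x_S$ with $S\in\cE$ to distinct basis elements of $R$. Hence $\dim(fR_w)$ is at least the number of sets of weight $w$ in $\cE$. Using Observation~\ref{obs:paths} and Lemma~\ref{lem:prob},
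$$\Phi(f)\ \ge\ \sum_{S\in\cE}\frac{n^{\wt(S)}}{Z}\ =\ \sum_P\Pr_{S\gets\cD}[S\in\cE_P]\ \ge\ n^{n-5}\cdot\frac{n^{-n}}6\ =\ \frac1{6n^5}.\qedhere$$
\end{proof}

\subsection{Wrapping up the proof}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:five}]
Take a homogeneous $\spsp$ or $\spsps$ circuit of size $s$ for $\IMM_{n^5,n}$, and set the variables outside $X$ to zero. The resulting circuit computes $f$, which has degree $n$ and weight $0$. Lemmas~\ref{lem:upper} and~\ref{lem:lower} give
$$\frac1{6n^5}\le\Phi(f)\le s^2(3n^{-1/4})^t .$$
Since $t\ge\sqrt n/4$ and $n^{1/4}>3$, this proves Theorem~\ref{thm:five}, and with it the bound in Theorem~\ref{thm:main}. Multiplying the matrices one after another gives a circuit of size $n^{O(1)}$, so the family is in $\VP$.
\end{proof}

\section{Calculations for $\IMM_{n^5,n}$}\label{sec:calc}

\begin{proof}[Proof of Lemma~\ref{lem:prob}]
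The two conditions that define $\cE_P$ concern disjoint sets of edges, so they are independent under $\cD$. We bound their probabilities separately.

The path $P$ has $k$ positive edges and $n-k$ negative edges. Since $\alpha k=n$ and $\alpha,\beta\ge1$,
$$\Pr[S\cap P=\emptyset]=(1+n^{\alpha})^{-k}(1+n^{-\beta})^{-(n-k)}\ge n^{-\alpha k}\left(1+\frac1n\right)^{-n}\ge\frac{n^{-n}}3 .$$

Now consider a detour $D$ of length $\ell$, from level $a$ to level $a+\ell$. It has $\lfloor\lambda(a+\ell)\rfloor-\lfloor\lambda a\rfloor$ positive edges. So it has at least $\lambda\ell-1$ positive edges and at least $(1-\lambda)\ell-1$ negative edges. A positive edge lies outside $S$ with probability at most $n^{-\alpha}$, and a negative edge lies in $S$ with probability at most $n^{-\beta}$. Therefore
$$\Pr[D\cap S=\emptyset]\le n^{-\alpha(\lambda\ell-1)}=n^{\alpha-\ell},\qquad \Pr[D\subseteq S]\le n^{-\beta((1-\lambda)\ell-1)}=n^{\beta-\ell}.$$
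By~\eqref{eq:params}, $D$ violates the second condition with probability at most $2n^{5/2-\ell}$.

There are $\binom{n+1}2\le n^2$ pairs of vertices on $P$. By Observation~\ref{obs:paths}, a pair that is $\ell$ levels apart is joined by at most $n^{\ell-5}$ detours. (If $\ell\le5$ there are none, since the only path between the two vertices is part of $P$.) So each pair contributes at most $2n^{-5/2}$ to a union bound, and the second condition fails with probability at most
$$n^2\cdot2n^{-5/2}=\frac2{\sqrt n}\le\frac12 .$$
Hence $\Pr[S\in\cE_P]\ge\frac12\cdot\frac{n^{-n}}3$.
\end{proof}

\section{Open problems}\label{sec:open}

The union bound in Section~\ref{sec:calc} works because the matrices are much larger than their number, which makes detours rare. Is there an equally simple argument for $\IMM_{n,n}$? It would extend the theorem of~\cite{OAI26} to all fields.

Lemma~\ref{lem:lower} does not refer to circuits at all, and it loses only a polynomial factor against the trivial bound $\Phi\le1$. It would be interesting to know for which other homogeneous models the measure $\Phi$, perhaps with other weights, is provably small.

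\end{document}
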